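# Learning to Commit via Indifference

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a leader who repeatedly plays a finite Stackelberg game against a follower with unknown payoffs. If the follower is myopic, learning a good commitment can take exponentially many rounds. If the follower discounts the future, the best known regret bound inherits this cost and multiplies it by the follower's effective horizon $H$. We show that the exponential cost disappears for every positive discount factor. The leader steers the follower to a point of *indifference*, where actions are free and can serve as messages, and pays for useful messages with information about its own move. With $m$ leader strategies this gives regret $\tilde O(mH)$, regardless of the number of follower actions and the volumes of the best-response regions. For every constant discount factor, the bound is optimal up to logarithmic factors. A second policy makes the dependence on $H$ additive.

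## 1 Introduction

A company runs 30 plants, each with a day shift and a night shift. You are its regulator. Every week you visit one shift at one plant, and you publish the odds in advance. The company can cut corners at a plant of its choice, which earns it 1 unless you visit that plant. Or it can apply for certification, which earns it 0.975 if you meet a trained crew and 0 otherwise. One shift per plant is trained, and only the company knows which. You want it to apply, but it will do so only if you spread your visits almost evenly and favor the right shift at all 30 plants. There are about a billion possibilities, and a company that thinks only of the current week gives you no hint.

Now suppose the company cares about the future, however little. You visit all shifts with equal odds, which leaves it indifferent between cutting corners at plants 1 and 2. You announce that its next 30 choices will be read as a list of shifts, and that you will visit those shifts from then on. Spelling out the right list costs the company nothing and raises its later payoff, so you are done in 30 weeks.

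The example is a *Stackelberg game* [8], and learning such games from the follower's responses is a well-studied problem [5, 13, 15]. For followers who discount the future, the best bound we know for general games is due to Haghtalab, Lykouris, Nietert and Wei [11]. With $m$ leader strategies, $n$ follower actions, $T$ rounds and discount factor $\gamma$, their regret is

$$\tilde O\big(H\log^4 T\,(\nu^{-1}\sqrt m+nm^{2.5})\big),\qquad H=\tfrac1{1-\gamma}.$$

Here $\nu^{-1}$ is an inverse volume, which can be exponential in $m$. This leaves two questions open. Is the exponential term necessary? And must $H$ multiply the size of the game, when it enters additively in demand learning [11]?

**Our approach.** Chen, Lin, Procaccia, Ramdas and Shapira [6] test an agent's bias by splitting a prior into posteriors at which a threshold type is indifferent between two actions. A single action then reveals one hidden bit. We use both halves of this idea. At a point of indifference, a forward-looking follower can send *any* bit for free, so the leader can ask where to commit instead of searching. Splitting supplies the reason to answer honestly: whatever its payoffs, the follower weakly prefers seeing the outcome of a lottery before acting. The leader therefore has a currency even though it knows nothing about the follower.

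**Our results.** In Section 4 we give a policy with regret $\tilde O(mH)$ (Theorem 4.5). The bound has no volume term and does not depend on $n$. It depends only polylogarithmically on $1/\gamma$ and on $1/g$, where $g$ is the value of information to the follower. This answers the first question in the negative. For myopic followers the regret is $2^{\Omega(m)}$ under the same assumption on the game (Theorem 3.1).

In Section 5 we obtain regret $\tilde O(H+mn/g)$ (Theorem 5.1), which answers the second question whenever $g$ is not too small. We also prove a lower bound of $\Omega(m/\log m+H)$ (Theorem 5.2). The optimal regret is thus $\tilde\Theta(m)$ for every constant $\gamma\in(0,1)$, and $\tilde\Theta(H)$ for sufficiently patient followers.

**Related work.** Letchford et al. [13] initiated the study of learning commitments from myopic best responses. Peng et al. [15] proved exponential lower bounds, and Bacchiocchi et al. [5] removed assumptions from the upper bounds. The first part of Theorem 3.1 is a simple instance of the known exponential barrier.

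Discounting as a route to learning from strategic agents goes back to Amin et al. [2], whose $\Omega(H)$ bound we reuse. Haghtalab et al. [11] use delays to make the follower behave almost myopically. Their guarantee also covers myopic followers, so it cannot avoid the exponential barrier. We use their delay argument, but we also put the follower's foresight to work. Our one-dimensional search adapts arguments from strategic pricing [14], including the overlapping intervals of Zuo [17].

Several other ingredients have precedents. Actions serve as messages in repeated games with incomplete information [3], and threats help a leader who *knows* the follower's payoffs [7, 18]. Information has been used as a reward by Ely and Szydlowski [9]. Rare checks with small stakes appear in virtual implementation [1] and rational proofs [4]. Zhang et al. [16] learn payoffs by offering money, and Theorem 5.1 runs such a search without money. Our contribution is to build both the channel and the currency inside an arbitrary unknown game.

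## 2 Model

**Forward-looking follower.** The leader has pure strategies $e_1,\dots,e_m$, with $m\ge2$, and mixed strategies $\Delta_m$. The follower has a set $Y$ of $n$ actions. The leader's payoff $u(x,y)$ and the follower's payoff $v(x,y)$ are linear in $x\in\Delta_m$ and lie in $[0,1]$. Let $V(x)=\max_y v(x,y)$. An action $y$ is an *$\varepsilon$-best response* to $x$ if $v(x,y)\ge V(x)-\varepsilon$.

The leader knows $u$ but not $v$, and publicly commits to a possibly randomized policy for $T$ rounds. In round $t$ it posts $x_t$, the follower sees $x_t$ and chooses $y_t$, and the leader observes $y_t$. After every history, the follower maximizes the expectation of $\sum_{s\ge t}\gamma^{s-t}v(x_s,y_s)$, breaking ties arbitrarily. This is the model of [11], and $\gamma=0$ is the myopic case.

Let $\bar x$ be the uniform strategy. The *value of information* to the follower is

$$g=\frac1m\sum_{i=1}^m V(e_i)-V(\bar x).$$

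**Assumption 2.1.** The leader knows a number $g_0>0$ with $g\ge g_0$.

Some assumption is needed, since a follower with constant payoffs can break all ties against the leader. Lemma 2.2 below shows that this one is mild, and Proposition 4.6 gives an alternative.

**Learning to commit.** Let $(x^*,y^*)$ maximize $u(x,y)$ subject to $v(x,y)=V(x)$, and let $\mathrm{OPT}=u(x^*,y^*)$.

**Definition 2.1 (regret).** The regret of a policy is $T\cdot\mathrm{OPT}-\mathbb E\sum_{t=1}^T u(x_t,y_t)$.

In Section 4 the leader knows only bounds $0<\gamma_0\le\gamma$ and $H\ge1/(1-\gamma)$. In Section 5 it knows $\gamma$, and we take $\gamma_0=\gamma$ and $H=1/(1-\gamma)$. We write

$$\lambda=\gamma g,\qquad \lambda_0=\gamma_0g_0,\qquad \Lambda=\ln(2mHT/\lambda_0).$$

In our bounds, $\tilde O$ and $\tilde\Theta$ hide powers of $\Lambda$.

**Preliminaries.** Posting a uniformly random $e_i$ is a splitting of $\bar x$, in the sense of information design [3, 12]. The next lemma is the simplest case of the fact that information cannot hurt a decision maker [10].

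**Lemma 2.2.** If $\bar y$ is a best response to $\bar x$, then $g=\frac1m\sum_i\big(V(e_i)-v(e_i,\bar y)\big)$. Hence $g\ge0$, with equality if and only if some action is a best response to every strategy.

*Proof.* The formula follows from $V(\bar x)=\frac1m\sum_i v(e_i,\bar y)$, and every summand is nonnegative. If all summands vanish, $\bar y$ is a best response to every strategy. Conversely, such an action makes $V$ linear, so $g=0$. ∎

In particular, if payoffs are multiples of $2^{-L}$ and no action is weakly dominant, one can take $g_0=2^{-L}/m$.

An *$\varepsilon$-pause* consists of $\lceil H\ln(H/\varepsilon)\rceil$ rounds in which the leader posts $\bar x$ and ignores the responses. Seen from any earlier round, all rounds after the pause have total discount weight at most $\varepsilon$, because $\gamma^D H\le e^{-D/H}H$.

## 3 Warm-Up: A Hidden-Action Example

Can an arbitrarily small amount of foresight really matter? We first analyze the regulator's problem. Let $m=2k$ with $k\ge3$, and index the pure strategies by pairs $(i,b)\in[k]\times\{0,1\}$. For a hidden $\sigma\in\{0,1\}^k$, the follower has actions $1,\dots,k,y^*$ with

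$$v(x,i)=1-x_{i,0}-x_{i,1},\qquad v(x,y^*)=\Big(1-\frac3{4k}\Big)\sum_{i}x_{i,\sigma_i}.$$

The leader earns 1 from $y^*$ and 0 otherwise. Let $x^\sigma$ be uniform on the pairs $(i,\sigma_i)$. Then $y^*$ is the unique best response to $x^\sigma$, so $\mathrm{OPT}=1$. Also $g=1/k$.

**Theorem 3.1.** In this example:

- if $\gamma=0$ and ties go to the lowest index, every policy has regret at least $\frac12\min\{T,2^{k-1}\}$ for some $\sigma$;
- a single policy has regret at most $k$ for every $\sigma$ and every $\gamma\in(0,1)$.

*Proof.* Suppose $y^*$ is a best response to $x$. Since $v(x,y^*)\le1-\frac3{4k}$, every $i$ has $x_{i,0}+x_{i,1}\ge\frac3{4k}$. Some action $i$ pays at least $1-\frac1k$, so

$$\sum_i x_{i,1-\sigma_i}\le\frac{1/(4k)}{1-3/(4k)}\le\frac1{3k}.$$

Thus $x_{i,\sigma_i}>x_{i,1-\sigma_i}$ for all $i$. The best-response regions of $y^*$ for different $\sigma$ are therefore disjoint.

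Outside its region, a myopic follower's response does not depend on $\sigma$. Fix the leader's coins and draw $\sigma$ uniformly. The first $\tau$ rounds miss the region with probability at least $1-\tau2^{-k}$. Taking $\tau=\min\{T,2^{k-1}\}$ proves the first item.

For the second item, assume $T>k$. Post $\bar x$ for $k$ rounds, reading action 1 as the bit 0 and any other action as the bit 1. Then post $x^{\hat\sigma}$ forever, where $\hat\sigma$ is the string read. Actions 1 and 2 are both best responses to $\bar x$, so every string can be sent for free. Afterwards the follower earns $1-\frac3{4k}$ per round if $\hat\sigma=\sigma$, and $1-\frac1k$ otherwise. It therefore sends $\sigma$ and then plays $y^*$. ∎

Two features made this easy: the leader knew a point of indifference, and the follower liked the optimal commitment. In general the point must be found, and the follower may prefer that the leader never learn $x^*$.

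## 4 Learning to Commit in the General Case

The general policy is built in three steps. We first turn information into payments. We then use payments to locate a point of near-indifference. Finally, we give the follower a reason to name a good commitment.

The rounds before the final commitment follow a schedule of fixed length. If $T$ does not exceed that length, the length itself bounds the regret. We therefore assume throughout that the schedule fits within the horizon.

### 4.1 Paying with Information

In a *payment round of weight $q\in[0,1]$*, the leader posts a uniformly random pure strategy with probability $q$, and posts $\bar x$ otherwise. Nothing later depends on this round. The follower thus best responds in it and earns $V(\bar x)+qg$ in expectation.

**Definition 4.1.** Let $x\in\Delta_m$ and $r:Y\to[0,1]$.

- To make the **offer** $(x,r)$, the leader posts $x$, observes $y$, and then runs a payment round of weight $r(y)$.
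- To **commit** to $(x,r)$, where $x$ is neither pure nor uniform, the leader posts $x$ until the end. After each such round, with probability $1/T$, it inserts a payment round of weight $r(y)$, where $y$ is the response just seen.

The restriction on $x$ lets the follower recognize payment rounds.

**Lemma 4.1.** The two rounds of an offer $(x,r)$ are worth $v(x,y)+\lambda r(y)+\gamma V(\bar x)$ to a follower who responds with $y$. If a list of offers, fixed in advance, is followed by an $\varepsilon$-pause, then each response maximizes $v(x,y)+\lambda r(y)$ up to an additive $\varepsilon$.

*Proof.* The first claim follows from the value of a payment round. Until the pause ends, a response affects only the two rounds of its own offer. The value of responding with $y$ and continuing optimally is therefore $v(x,y)+\lambda r(y)$, plus a term independent of $y$, plus a term in $[0,\varepsilon]$. ∎

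**Lemma 4.2.** Under a commitment to $(x,r)$, in each round $t<T$ in which $x$ is posted, the response maximizes $v(x,y)+\lambda r(y)/T$. The timing of payment rounds is independent of $x$ and of the responses, and their expected number is at most 1.

*Proof.* The response affects the future only through the weight of a payment round, which occurs one round later with probability $1/T$. The remaining claims hold by construction. ∎

### 4.2 Finding a Point of Indifference

We will need exponentially accurate indifference. Making every step of a binary search that accurate would require long pauses. Short pauses suffice, however, because the follower's stake in the search shrinks along with the search interval.

Let $\varepsilon=\lambda_0/64$, let $\delta\in(0,1)$ be a target accuracy, and let $\mathbf 1_a$ be the indicator of action $a$. The procedure $\mathrm{Calibrate}(\delta)$ is as follows.

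1. Make the offer $(\bar x,0)$, followed by an $\varepsilon$-pause. Call the response $a$.
2. Make the offers $(e_i,\frac12\mathbf 1_a)$ for $i=1,\dots,m$, followed by an $\varepsilon$-pause. Let $i^\circ$ be the first index whose response is not $a$, or 1 if there is none. A *probe at $s\in[0,1]$* is the offer $(x_s,\frac14\mathbf 1_a)$, where $x_s=(1-s)\bar x+se_{i^\circ}$.
3. Start with $I=[0,1]$ and repeat $\lceil\log_{4/3}(1/\delta)\rceil$ times: probe at the midpoint of $I$, then take an $\varepsilon$-pause. If the response was $a$, keep the right three quarters of $I$. Otherwise keep the left three quarters.
4. Take an $\varepsilon\delta$-pause and output the midpoint $s^\circ$ of $I$.

Let $Q(s)=\max_y\big[v(x_s,y)+\frac\lambda4\mathbf 1_a(y)\big]$.

**Lemma 4.3.** In a probe at $s^\circ$, both $a$ and some action other than $a$ attain $Q(s^\circ)$ up to $2\delta$. The procedure takes $O\big(m+H\Lambda\ln(2/\delta)\big)$ rounds.

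The proof is in Appendix A.1. By the lemma, a probe at $s^\circ$ lets the follower send either bit at a cost of at most $2\delta$.

### 4.3 Algorithm for Learning the Optimal Commitment

Simply asking for $x^*$ and then testing the answer does not work, since the follower would name a strategy that it enjoys being tested on. Instead, the leader tests a *random* strategy. The message determines only where the follower receives a small share of the leader's payoff.

Set

$$\rho=\frac{\lambda_0}{T^2},\qquad \ell=\Big\lceil m\log_2\frac{4m}\rho\Big\rceil,\qquad \delta=\frac{\rho}{2\ell}\Big(\frac{\gamma_0^2}2\Big)^{\ell}.$$

Fix a set $X$ of $2^\ell$ distinct strategies, none pure or uniform, such that every strategy is within $\ell_1$-distance $\rho$ of $X$. To obtain one, round the first $m-1$ coordinates down to multiples of $1/\lceil 2m/\rho\rceil$. This moves a strategy by at most $\rho(1-1/m)$ and leaves at most $(4m/\rho)^m$ points. Perturb any pure or uniform points slightly, pad the set, and label its elements by $\ell$-bit strings.

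**Algorithm 1.**

1. *Calibrate.* Run $\mathrm{Calibrate}(\delta)$.
2. *Listen.* Probe at $s^\circ$ for $\ell$ consecutive times, reading $a$ as 1 and any other action as 0. Let $\hat x\in X$ be the strategy with this label.
3. *Audit.* Draw $x'$ uniformly from $X$. Make the offer $(x',r)$, where $r(y)=u(x',y)/T$ if $x'=\hat x$ and $r=0$ otherwise. Then take a $\rho2^{-\ell}$-pause.
4. *Commit* to $(\hat x,u(\hat x,\cdot))$.

Let $c=\lambda/T$. The follower's gain from holding the share at $x$ is

$$S(x)=\max_y\big[v(x,y)+c\,u(x,y)\big]-V(x).$$

Subtracting $V(x)$ removes the follower's own taste for $x$. The audit makes the follower nearly maximize this quantity.

**Lemma 4.4.** $\mathbb E\,S(\hat x)\ge c\cdot\mathrm{OPT}-5\rho$.

*Proof.* Choose $\tilde x\in X$ within distance $\rho$ of $x^*$. Then $v(\tilde x,y^*)\ge V(\tilde x)-2\rho$ and $u(\tilde x,y^*)\ge\mathrm{OPT}-\rho$. Since $c\le1$, we get $S(\tilde x)\ge c\cdot\mathrm{OPT}-3\rho$.

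Condition on the history before Step 2, and discount to the start of that step. By Lemma 4.1, each probe is worth at most $Q(s^\circ)+\gamma V(\bar x)$. Given $\hat x$, the best possible value of the audit offer is

$$\mathbb E\,V(x')+\gamma V(\bar x)+2^{-\ell}S(\hat x).$$

Let $A$ be the discounted sum of these bounds and of the best payoff during the pause, omitting the term $2^{-\ell}S(\hat x)$. Then $A$ does not depend on the message. The follower's optimal strategy earns at most

$$A+\gamma^{2\ell}2^{-\ell}\,\mathbb E\,S(\hat x)+\gamma^{2\ell}\rho2^{-\ell},$$

where the last term bounds everything after the pause.

The follower could instead spell out $\tilde x$ and then maximize its payoff from the audit offer. By Lemma 4.3, this earns at least

$$A-2\ell\delta+\gamma^{2\ell}2^{-\ell}S(\tilde x).$$

Comparing the two expressions gives

$$\mathbb E\,S(\hat x)\ge S(\tilde x)-\rho-2\ell\delta\,(2/\gamma^2)^{\ell}\ge S(\tilde x)-2\rho.\qquad∎$$

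**Theorem 4.5.** Under Assumption 2.1, Algorithm 1 has regret $O\big(mH\Lambda^2\ln(2/\gamma_0)\big)$ against every follower with $\gamma_0\le\gamma\le1-1/H$, however ties are broken.

*Proof.* We have $\ell=O(m\Lambda)$ and $\ln(2/\delta)=O(m\Lambda\ln(2/\gamma_0))$. By Lemma 4.3, Step 1 takes $O(mH\Lambda^2\ln(2/\gamma_0))$ rounds. Steps 2 and 3 take $O(mH\Lambda)$ rounds. Each round contributes at most 1 to the regret.

Consider a round $t<T$ of Step 4 in which $\hat x$ is posted. By Lemma 4.2, $y_t$ attains the maximum in $S(\hat x)$. Hence

$$c\,u(\hat x,y_t)=S(\hat x)+V(\hat x)-v(\hat x,y_t)\ge S(\hat x).$$

The timing of these rounds is independent of $\hat x$. By Lemma 4.4, their total expected regret is at most $T\cdot5\rho/c\le5$. The payment rounds and the last round add at most 2. ∎

The payments also break ties in the leader's favor, so the theorem holds even if $y^*$ is a best response at only one point. If $y^*$ is a strict best response somewhere, Assumption 2.1 can be dropped.

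**Proposition 4.6.** Suppose that, instead of $g_0$, the leader knows $\kappa\in(0,1]$ such that $y^*$ beats every other action by at least $\kappa$ against some strategy. Then the bound of Theorem 4.5 is attainable with $g_0$ replaced by $\kappa^2/(16m^2T)$.

The proof is in Appendix A.2.

## 5 Additive Dependence on Patience and Lower Bounds

A patient follower can be paid over many rounds, so the payments can be made large enough to induce *any* action. The leader can then measure the payoff matrix entry by entry. Moreover, many measurements can share one pause.

**Theorem 5.1.** Under Assumption 2.1, for every known $\gamma\in(0,1)$ there is a policy with regret

$$O\big((H+mn/g_0)\,\Lambda^2\ln(2/\gamma)\big),$$

however ties are broken.

The proof is in Appendix B.1. We next show that neither $m$ nor $H$ can be removed from our bounds.

**Theorem 5.2.** Fix $\gamma\in[0,1)$, an even $m\ge6$ and any tie-breaking rule. There are two families of games, each with a common leader payoff, such that every policy has:

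- regret at least $\frac18\min\{T,\lfloor m/(6\log_2 n)\rfloor\}$ on some game of the first family, in which $n=m/2+1$ and $g=1/m$;
- regret at least $\frac1{10}\min\{T,H\}$ on some game of the second family, in which $n=2$ and $g=1/12$.

The second item is the bound of Amin et al. [2], adapted so that Assumption 2.1 holds. Both proofs are in Appendix B.2.

Together, these results separate three regimes. The first two concern games with $g\ge1/m$, and all three assume that $T$ is large enough for the lower bound to apply.

| Follower | Worst-case regret |
|---|---|
| Myopic, $\gamma=0$ | $2^{\Omega(m)}$ |
| Any constant $\gamma\in(0,1)$ | $\tilde\Theta(m)$ |
| Patient, $H\ge mn/g_0$ (with $g_0\le1/12$) | $\tilde\Theta(H)$ |

## 6 Discussion

Two limitations deserve attention.

First, Algorithm 1 relies on a follower who optimizes exactly, and the stakes in its audit are exponentially small. Exact optimization is the standard model, and for small $\gamma$ some precision is unavoidable. A myopic best response is always within $\gamma H$ of optimal, so a follower who tolerates such errors can force the exponential bound of Theorem 3.1. For $H\ge8/g_0$, the proof of Theorem 5.1 uses only inverse-polynomial payoff differences. We do not know whether such differences suffice when $\gamma$ is a constant.

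Second, our bounds do not match at intermediate patience, where the optimal regret lies between $\tilde\Omega(m+H)$ and $\tilde O(\min\{mH,\,H+mn/g_0\})$.

More broadly, a follower's foresight need not be only an obstacle to learning. It would be interesting to know whether it also removes the search costs of learning to persuade or to contract, where the principal has less control over what the agent sees or reveals.

## References

[1] D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. *Econometrica*, 1992.

[2] K. Amin, A. Rostamizadeh, and U. Syed. Learning prices for repeated auctions with strategic buyers. *NeurIPS*, 2013.

[3] R. Aumann and M. Maschler. *Repeated Games with Incomplete Information*. MIT Press, 1995.

[4] P. Azar and S. Micali. Rational proofs. *STOC*, 2012.

[5] F. Bacchiocchi, M. Bollini, M. Castiglioni, A. Marchesi, and N. Gatti. The sample complexity of Stackelberg games. *AISTATS*, 2025.

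[6] Y. Chen, T. Lin, A. D. Procaccia, A. Ramdas, and I. Shapira. Bias detection via signaling. *NeurIPS*, 2024.

[7] N. Collina, E. R. Arunachaleswaran, and M. Kearns. Efficient Stackelberg strategies for finitely repeated games. *AAMAS*, 2023.

[8] V. Conitzer and T. Sandholm. Computing the optimal strategy to commit to. *EC*, 2006.

[9] J. Ely and M. Szydlowski. Moving the goalposts. *Journal of Political Economy*, 2020.

[10] D. Blackwell. Equivalent comparisons of experiments. *Annals of Mathematical Statistics*, 1953.

[11] N. Haghtalab, T. Lykouris, S. Nietert, and A. Wei. Learning in Stackelberg games with non-myopic agents. *EC*, 2022. Bounds quoted from arXiv:2208.09407, version of May 2025.

[12] E. Kamenica and M. Gentzkow. Bayesian persuasion. *American Economic Review*, 2011.

[13] J. Letchford, V. Conitzer, and K. Munagala. Learning and approximating the optimal strategy to commit to. *SAGT*, 2009.

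[14] M. Mohri and A. Muñoz Medina. Revenue optimization in posted-price auctions with strategic buyers. arXiv:1411.6305, 2014.

[15] B. Peng, W. Shen, P. Tang, and S. Zuo. Learning optimal strategies to commit to. *AAAI*, 2019.

[16] B. H. Zhang, T. Lin, Y. Chen, and T. Sandholm. Learning a game by paying the agents. Preprint, 2025.

[17] Shiliang Zuo. The power of menus in dynamic pricing: Optimal regret and equivalence results. arXiv:2604.24093, 2026.

[18] Song Zuo and P. Tang. Optimal machine strategies to commit to in two-person repeated games. *AAAI*, 2015.

## A Missing Proofs from Section 4

### A.1 Proof of Lemma 4.3

Let $h(x)=\max_{y\ne a}v(x,y)-v(x,a)$, which is convex. Lemma 4.1, applied to Step 1, gives $h(\bar x)\le\varepsilon$.

Since $v(\bar x,a)\le V(\bar x)$, the average of $V(e_i)-v(e_i,a)$ over $i$ is at least $g$. Some $i$ therefore has $h(e_i)\ge g>\lambda/2+\varepsilon$. By Lemma 4.1, the response to that offer in Step 2 is not $a$. So the response at $i^\circ$ is not $a$, and the same lemma gives $h(e_{i^\circ})\ge\lambda/2-\varepsilon$.

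In a probe at $s$, the advantage of the best action other than $a$ over $a$ is $f(s)=h(x_s)-\lambda/4$. The function $f$ is convex and 2-Lipschitz, with $f(0)\le-\lambda_0/8$ and $f(1)>0$. It thus has a unique root $s^*\in(0,1)$. By convexity, $f(s)$ has the sign of $s-s^*$, and

$$|f(s)|\ge\tfrac{\lambda_0}8|s-s^*|.\tag{1}$$

We claim that $s^*\in I$ throughout Step 3. Consider an iteration with interval $I\ni s^*$ of width $w$ and midpoint $s$. Note that $w\ge\delta$. Suppose the response causes $s^*$ to be discarded. Then either the response is $a$ and $s^*<s-w/4$, or it is not $a$ and $s^*>s+w/4$. In both cases, (1) shows that the response falls short of $Q(s)$ by more than $\lambda_0w/32=2\varepsilon w$.

Let the follower deviate by attaining $Q$ in this probe and in all later probes of Step 3, and by best responding during the pauses. We bound what it can lose after the current probe.

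- The later probes occur at the same times under both strategies, and at points of $I$. Since $Q$ is 1-Lipschitz, each is worth at most $w$ less under the deviation. They come after an $\varepsilon$-pause, so the total loss is at most $\varepsilon w$.
- Nothing is lost during the pauses.
- At most $\varepsilon\delta\le\varepsilon w$ is lost after the pause in Step 4.

The deviation is therefore strictly profitable, a contradiction.

The final interval has width at most $\delta$ and contains $s^*$. Hence $|f(s^\circ)|\le2\delta$, which is the first claim of the lemma. For the second, each $\varepsilon$-pause has length $O(H\Lambda)$, and there are $O(\ln(2/\delta))$ of them. The last pause has length $O(H\Lambda+H\ln(1/\delta))$, and the offers take $O(m+\ln(2/\delta))$ rounds. ∎

### A.2 Proof of Proposition 4.6

Let $\eta=\kappa/(4T)$, $\varepsilon'=\eta\kappa/(4m)$ and $g_0=\varepsilon'/m=\kappa^2/(16m^2T)$. Put $z_i=(1-\eta)e_i+\eta\bar x$. The leader makes the offers $(z_i,0)$ for $i=1,\dots,m$, followed by an $\varepsilon'$-pause. By Lemma 4.1, all responses are $\varepsilon'$-best responses. For $y\ne y^*$, let $\phi_y(x)=v(x,y^*)-v(x,y)$, and let $x^\kappa$ satisfy $\phi_y(x^\kappa)\ge\kappa$ for all such $y$.

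**The responses are not all equal.** We show that $g\ge g_0$, so the leader can run Algorithm 1. Suppose $g<g_0$. By Lemma 2.2, a best response $\bar y$ to $\bar x$ is an $mg$-best response to every pure strategy, and hence to every strategy. Since $mg<\kappa$, considering $x^\kappa$ shows that $\bar y=y^*$.

Each $\phi_y$ is then at least $-mg$ at all pure strategies and at least $\kappa$ at one of them. So $\phi_y(\bar x)\ge\kappa/m-mg$, and $\phi_y(z_i)\ge\eta\kappa/m-mg>\varepsilon'$ for all $i$. All responses must then equal $y^*$, a contradiction.

**The responses all equal $\bar y$.** By convexity of $V$, the action $\bar y$ is an $\varepsilon'$-best response on the convex hull of the $z_i$. This hull contains $(1-\eta)x^\kappa+\eta\bar x$, where every $\phi_y$ is at least $\kappa/2>\varepsilon'$. So $\bar y=y^*$.

Each $\phi_y$ is at least $-\varepsilon'$ at all $z_i$ and at least $\kappa/2$ at one of them. As $\bar x$ is the average of the $z_i$, we get $\phi_y(\bar x)\ge\kappa/(2m)-\varepsilon'$.

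The leader picks $i$ maximizing $u(e_i,y^*)$ and posts $\hat x=(1-\eta)z_i+\eta\bar x$ forever. There $\phi_y(\hat x)\ge\eta\kappa/(2m)-\varepsilon'>0$, so the follower plays $y^*$. Since $u(\hat x,y^*)\ge\mathrm{OPT}-2\eta$, these rounds add at most $1/2$ to the regret. The initial test takes $O(m+H\Lambda)$ rounds. ∎

## B Missing Proofs from Section 5

### B.1 Proof of Theorem 5.1

If $g_0H<8$, then $mH<8m/g_0$ and Theorem 4.5 applies. Otherwise let

$$K=\lfloor g_0H/8\rfloor,\qquad J=\lfloor H/K\rfloor,\qquad \alpha=\frac{\lambda_0}{20HT}.$$

**Batches.** A batch handles $K$ pairs $(x^1,r^1),\dots,(x^K,r^K)$ fixed in advance. The leader posts $x^1,\dots,x^K$ and observes $y^1,\dots,y^K$. It then runs $J$ blocks of $K$ payment rounds, where the $k$th round of each block has weight $r^k(y^k)$. The batch ends with an $\alpha$-pause.

Discounted to the round in which $x^k$ is posted, the payments for $y^k$ are worth a constant plus $\mu\,r^k(y^k)$, where

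$$\mu=g\sum_{j=1}^J\gamma^{jK}$$

is the same for all $k$. We have $jK\le H$, $\gamma^H\ge1/4$ and $J\ge H/(2K)$. Hence $1\le gH/(8K)\le\mu\le H$. As in Lemma 4.1, $y^k$ maximizes $v(x^k,y)+\mu r^k(y)$ up to $\alpha$.

**Measuring the game.** Let $z_{iy}=(V(e_i)-v(e_i,y))/\mu\in[0,1]$. Consider the pair $(e_i,q\mathbf 1_y)$. If the follower plays $y$, then $z_{iy}\le q+\alpha$. Otherwise $z_{iy}\ge q-\alpha$.

Run bisection on $q$, maintaining an interval $[q_-,q_+]$ with $q_--\alpha\le z_{iy}\le q_++\alpha$. After $\lceil\log_2(1/\alpha)\rceil$ steps, the estimate $\hat z_{iy}=q_-$ satisfies $|\hat z_{iy}-z_{iy}|\le2\alpha$.

One step of all $mn$ bisections takes $\lceil mn/K\rceil$ batches, padded with dummy pairs if needed. Each batch has $O(H\Lambda)$ rounds, and $K\ge g_0H/16$. The total is $O((H+mn/g_0)\Lambda^2)$ rounds.

**Committing.** By solving $n$ linear programs, find $(x,\hat y)$ maximizing $u(x,y)$ subject to

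$$\sum_i x_i\hat z_{iy}\le\sum_i x_i\hat z_{iy'}+4\alpha\qquad\text{for all }y'\in Y.$$

Since $v(x,y)=\sum_i x_iV(e_i)-\mu\sum_i x_iz_{iy}$, the pair $(x^*,y^*)$ is feasible. For the same reason, $\hat y$ is an $8\alpha\mu$-best response to $x$.

Choose $\hat x$ within $\ell_1$-distance $\alpha$ of $x$, neither pure nor uniform. Then $u(\hat x,\hat y)\ge\mathrm{OPT}-\alpha$, and $\hat y$ is a $10\alpha H$-best response to $\hat x$. The leader commits to $(\hat x,\mathbf 1_{\hat y})$. Because $10\alpha H<\lambda/T$, Lemma 4.2 shows that the follower plays $\hat y$ whenever $\hat x$ is posted before round $T$. This phase has regret at most $\alpha T+2\le3$. ∎

### B.2 Proof of Theorem 5.2

For any numbers $s_1,\dots,s_T$, put $W_t=\sum_{j\ge t}\gamma^{j-t}s_j$. Since $s_t=W_t-\gamma W_{t+1}$, with $W_{T+1}=0$,

$$\sum_{t=1}^T s_t=W_1+(1-\gamma)\sum_{t=2}^T W_t.\tag{2}$$

We take $s_t$ to be the follower's expected payoff in round $t$, after a positive affine normalization. By optimality, $W_t$ is at least the expected value of any deviation that begins in round $t$.

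**The first family.** Let $m=2k$, with pure strategies indexed as in Section 3. For $\sigma\in\{0,1\}^k$, set

$$v(x,i)=1-x_{i,\sigma_i}\quad(i\in[k]),\qquad v(x,y^*)=1-1/k.$$

The leader earns 1 from $y^*$ and 0 otherwise. Then $g=1/m$, and $x^\sigma$ shows that $\mathrm{OPT}=1$.

Normalize the follower's payoff to $k(v-1)+1$. It equals 0 under $y^*$ and is at most 1 under any other action. The regret is therefore at least $\sum_t s_t$.

Call $x$ *close* to $\sigma$ if $x_{i,\sigma_i}>\frac3{4k}$ for all $i$. A best response always has normalized payoff at least 0, and at least $1/4$ if $x$ is not close to $\sigma$. If $x$ is close to some string, fewer than $k/3$ of its other coordinates exceed $\frac3{4k}$. So each $x$ is close to at most $2^{k/3}$ strings.

Let $\tau=\min\{T,\lfloor k/(3\log_2n)\rfloor\}$. For fixed coins, the leader can post at most $n^\tau\le2^{k/3}$ different strategies in the first $\tau$ rounds, over all sequences of responses. A uniformly random $\sigma$ is close to one of them with probability at most $2^{-k/3}\le1/2$. Hence there is a $\sigma$ such that, with probability at least $1/2$ over the coins, none of them is close to $\sigma$.

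In that game, switching to myopic best responses in round $t$ guarantees $W_t\ge\frac18\sum_{j=t}^{\tau}\gamma^{j-t}$. The coefficients in (2) are nonnegative. Applying (2) both to $(s_t)$ and to the sequence $\frac18\mathbf 1[t\le\tau]$ gives $\sum_t s_t\ge\tau/8$.

**The second family.** Half of the pure strategies stand for the price 0 and half for the price 1. Let $p$ be the expected price under $x$. A follower of type $\theta\in\{1/3,2/3\}$ earns $(1+\theta-p)/2$ by buying and $1/2$ by declining. The leader earns $p$ from a purchase and 0 otherwise. Then $\mathrm{OPT}=\theta$, and $g=1/12$ for both types.

Normalize the follower's payoff to $(\theta-p)\mathbf 1[\text{buy}]$. The regret against type $\theta$ is

$$R_\theta=\theta\,\mathbb E[\text{number of declines}]+\sum_t s_t.$$

Always declining shows that $W_t\ge0$, so (2) gives $\sum_t s_t\ge W_1\ge0$. In particular, the low type declines at most $3R_{1/3}$ times in expectation.

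Let $G=\sum_{t=1}^T\gamma^{t-1}$. By imitating the low type, the high type earns at least $\frac13(G-3R_{1/3})$. Therefore $R_{2/3}\ge G/3-R_{1/3}$. One of the two regrets is then at least

$$\frac G6\ge\frac{1-1/e}{6}\min\{T,H\}\ge\frac1{10}\min\{T,H\}.\qquad∎$$
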